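\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
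\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{length}

\title[Iwasawa Theory of Taelman Class Modules]{The Iwasawa Theory of Taelman Class Modules\\ in Cyclotomic Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modules, Taelman class modules, Iwasawa main conjecture, $\mu$--invariant, Greenberg's conjectures}

\begin{document}

\begin{abstract}
Let $E$ be a Drinfeld module, or any Anderson module, over the integers of a global function field, and let $\fp$ be a prime of its coefficient ring. We study the inverse limit $X$ of the $\fp$--parts of Taelman's class modules in abelian towers ramified at $\fp$. We prove an equivariant main conjecture: the Fitting ideal of $X$ is generated by a $\fp$--adic $L$--value. Along the $\fp$--cyclotomic tower we determine $X$ up to isomorphism, as the cokernel of a matrix which is as generic as the monodromy and the local conditions allow. Under hypotheses of tameness at infinity or of semisimplicity, this gives analogues of the weak Leopoldt conjecture, of Iwasawa's $\mu=0$ conjecture over non--abelian base fields, and of Greenberg's conjectures. We also find the analogue of Iwasawa's class number formula in $\Z_p$--extensions ramified at $\fp$.
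\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Taelman \cite{T10,T12} attached a finite class module $H(E/\cO_F)$ to a Drinfeld module $E$ over the integers of a global function field $F$, and related it to a special value of a Goss $L$--function. Ferrara, Green, Higgins and Popescu \cite{FGHP} made his formula equivariant for abelian extensions of any degree and deduced an analogue of the Brumer--Stark conjecture. (See \cite{GP,FMM} for generalizations.) The use which they announce for these results is an Iwasawa theory of class modules in Carlitz cyclotomic towers.

The central case of such a theory is the $\fp$--part along the $\fp$--cyclotomic tower, where the ramification at $\fp$ is wild and unbounded. The main conjecture formulated by Higgins \cite{Hig} and the asymptotic formula of Kataoka and Okumura \cite{KO} for the class modules both assume that the tower is unramified at $\fp$ (see \cite[\S1]{KO}). For towers ramified at $\fp$, the formula in \cite{KO} concerns modified class modules.

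In this paper we treat the ramified case. We first prove a main conjecture (Theorem \ref{T:MC}), which computes the Fitting ideal of the Iwasawa module. Our principal result (Theorem \ref{T:structure}) describes the cyclotomic Iwasawa module itself. The Iwasawa algebra is a power series ring in infinitely many variables. We show that, after a change of variables, the module is presented by an explicit matrix of affine linear forms, which in the simplest cases is a matrix of independent variables.

Several questions whose number field counterparts are open then become questions about generic matrices. In this way we compute the rank and the $\mu$--invariant over base fields which need not be abelian (Theorem \ref{T:mu}), and we prove analogues of Greenberg's conjectures (Theorems \ref{T:Greenberg} and \ref{T:away}). We also determine how the class modules grow in ramified $\Z_p$--extensions (Theorem \ref{T:growth}).

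Angl\`es and Tavares Ribeiro \cite{ATR} proved ``horizontal'' analogues of Greenberg's conjectures for the Carlitz module, in which a family of tame characters takes the place of the tower. Our results are their vertical counterparts. For divisor class groups, which are different objects, a main conjecture and a Ferrero--Washington theorem in the Carlitz tower are due to Angl\`es, Bandini, Bars and Longhi \cite{ABBL}.

The rest of this introduction defines the objects and states the results. Sections 2--4 develop the tools, Section 5 proves the main theorems, and the Appendix collects the commutative algebra and ramification theory that we use.

\subsection{The arithmetic data $(\cK/F,E,\fp)$}
Let $Q$ be a global function field of characteristic $p$ with constant field $\F_q$, let $\infty$ be a place of $Q$, and let $A$ be the ring of functions regular outside $\infty$. For a finite extension $K/Q$ we write $\cO_K$ for the integral closure of $A$ in $K$ and put $K_\infty:=K\otimes_QQ_\infty$.

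Fix a finite extension $F/Q$ and an Anderson $A$--module $E$ of dimension $d$ over $\cO_F$. This is an $\F_q$--algebra morphism $\varphi:A\to M_d(\cO_F)\{\tau\}$ such that the constant term $\partial\varphi_a$ differs from $a$ by a nilpotent matrix, for all $a\in A$. Drinfeld modules have $d=1$. For an $\cO_F$--algebra $R$, we let $E(R)$ be $R^d$ with $A$ acting through $\varphi$. For $K/F$ finite, the exponential of $E$ is an $A$--linear open map from the $Q$--vector space ${\rm Lie}_E(K_\infty)$ to $E(K_\infty)$ (see \cite{ANT}). The class module is the finite $A$--module
$$H(E/\cO_K):=E(K_\infty)/\bigl(E(\cO_K)+{\rm im}(\exp_E)\bigr).$$

Finally, fix a maximal ideal $\fp$ of $A$ and an abelian extension $\cK/F$, ramified at finitely many places, whose Galois group $\cG$ has an open pro--$p$ subgroup.

\subsection{The associated Iwasawa modules and $L$--values}
The Iwasawa module of these data is the $A_\fp[[\cG]]$--module
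$$X(E/\cK)_\fp:=\varprojlim_K\, H(E/\cO_K)\otimes_AA_\fp,$$
where $K$ runs over the finite layers of $\cK/F$ and the maps are traces. For a finite set $S$ of finite places of $F$, we follow \cite{KO} and put
$$H_S(E/\cO_K)_\fp:=\varprojlim_\ff\,\frac{E(K_\infty)}{E(\ff\cO_K)+{\rm im}(\exp_E)}\otimes_AA_\fp,\qquad X_S(E/\cK)_\fp:=\varprojlim_KH_S(E/\cO_K)_\fp,$$
with $\ff$ running over the nonzero ideals of $\cO_F$ supported on $S$.

For a finite place $v\nmid\fp$, let $T_v$ be the $\fp$--adic Tate module of the reduction of $E$ at $v$, and let $\Fr_v$ be the arithmetic Frobenius. If $v$ is at most tamely ramified in $\cK$, let $\sigma_v\in\cG$ be a Frobenius element and ${\bf e}_v$ the idempotent of its inertia group. When $S$ contains the places above $\fp$ and the wildly ramified finite places, we put
$$\Theta_S(z):=\prod_{v\notin S,\ v\nmid\infty}\det\Bigl(1-z^{[\cO_F/v:\F_p]}\,\sigma_v{\bf e}_v\otimes\Fr_v^{-1}\ \Big|\ A_\fp[[\cG]]\otimes T_v\Bigr)^{-1}\in A_\fp[[\cG]][[z]].$$
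For a Drinfeld module with good reduction at $v$, the determinant at $z=1$ is the Euler factor $P_v^{*,G}(1)$ of \cite{FGHP}. Thus $\Theta_S(1)$ is the $\fp$--adic counterpart of the special value studied there. For trivial $\cG$, such $\fp$--adic values are studied in \cite{Lu}.

\subsection{The main conjecture and the structure theorem}\label{S:intro-main}

\begin{theorem}[the equivariant main conjecture]\label{T:MC}
Assume that $S$ contains the places above $\fp$ and the finite places wildly ramified in $\cK/F$. Then $\Theta_S(z)$ converges at $z=1$, the module $X_S(E/\cK)_\fp$ is the cokernel of a square matrix over $A_\fp[[\cG]]$, and
$$\Fitt^0_{A_\fp[[\cG]]}X_S(E/\cK)_\fp=\Theta_S(1)\cdot A_\fp[[\cG]].$$
If every $v\in S$ has infinite inertia group in $\cG$, then $X_S(E/\cK)_\fp=X(E/\cK)_\fp$.
\end{theorem}

We now describe the cyclotomic towers. Choose a field $k$ with $Q\subseteq k\subseteq F$ and $F/k$ separable. Let $\widetilde k$ be the maximal abelian pro--$p$ extension of $k$ which is unramified outside $\fp$ and totally split at the infinite places. Its group $\Gamma$ is isomorphic to $\Z_p^{\mathbb N}$. The choice $k=Q$ gives the $\fp$--cyclotomic tower $F\widetilde k$ of $F$. For example, if $A=\F_q[\theta]$, $C$ is the Carlitz module and $F=Q(C[\fp])$, then $F\widetilde k=Q(C[\fp^\infty])$. The choice $k=F$ gives an analogue of the compositum of all $\Z_p$--extensions of a number field.

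Let $\fo$ be the ring of integers of a finite extension of $Q_\fp$, with uniformizer $\varpi$, and put
$$\Lambda:=\fo[[\Gamma]],\qquad X:=\varprojlim_{K\subseteq\widetilde k}H(E/\cO_{F\otimes_kK})\otimes_A\fo,\qquad T:=\fo\otimes_{A_\fp}\Ind_F^kT_\fp E,\qquad V:=T[1/\varpi].$$
If $F\cap\widetilde k=k$, then $X=X(E/F\widetilde k)_\fp\otimes\fo$. In general $X$ is induced from the latter module. We write $D_v\supseteq I_v$ for the decomposition and inertia groups at a place $v$ of $k$. For a Galois representation $W$ over a field we put
$$r(W):=\sum_{v\mid\infty}\dim W^{D_v}.$$
For a Drinfeld module, $r(V)$ is the rank of the kernel of $\exp_E$ on $F_\infty$. As observed in \cite{KO}, it plays the role of the number of complex places.

We call $x_1,\dots,x_e\in\Lambda$ {\it coordinates} if they are the first $e$ variables for some isomorphism $\Lambda\simeq\fo[[x_1,x_2,\dots]]$. We say that $E$ has {\it good reduction outside $\fp$} if $E[\fp]$ is finite over $\cO_F[1/\fp]$. In \S\ref{S:Main-structure} we define a quotient $X^\pr$ of $X$, which equals $X$ in that case. In general the kernel of $X\to X^\pr$ is killed by a finite product of Euler factors.

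\begin{theorem}[the structure theorem]\label{T:structure}
With the above notations, the following hold.
\begin{enumerate}
\item There are coordinates $x_1,\dots,x_e$ and matrices $M_j$ over $\fo$ such that
$$X\simeq\coker(M_0+x_1M_1+\dots+x_eM_e).$$
The $M_j$ are given by \eqref{E:generic} and \eqref{E:X-presentation} in terms of $(E,F/k,\fp)$ alone, without reference to the tower.
\item Assume that $V=\bigoplus_iV_i^{m_i}$, with the $V_i$ absolutely irreducible and pairwise non--isomorphic, and put $r_i:=r(V_i)$. Then
$$X^\pr[1/\varpi]\simeq\bigoplus_i\coker(Y_i)^{m_i},$$
where $Y_i$ has $s_i+r_i$ rows and $s_i$ columns, for some $s_i\geq0$. The entries of all the $Y_i$, taken together, are affine linear forms in coordinates whose linear parts are linearly independent.
\item Assume further that $T=\bigoplus_iT_i^{m_i}$, with the $T_i/\varpi$ absolutely irreducible and pairwise non--isomorphic. Assume also that $I_v$, for finite $v\nmid\fp$, and $D_v$, for $v\mid\infty$, act on $T$ through groups of order prime to $p$. Then $X^\pr\simeq\bigoplus_i\coker(Y_i)^{m_i}$ over $\Lambda$, for matrices $Y_i$ of the same kind of shape whose entries, taken together, are coordinates.
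\end{enumerate}
\end{theorem}

By Pink's open image theorem \cite{Pi}, part (2) applies for every $\fp$ if $k=F$ and $E$ is a Drinfeld module with geometric endomorphism ring $A$. Part (3) applies for every $\fp$ to the Carlitz module over an abelian extension $F/Q$ of degree prime to $p$. There we call a character $\psi$ of $\Gal(F/Q)$ {\it odd} if $D_\infty$ acts on $(-\theta)^{1/(q-1)}$ through $\psi$, and {\it even} otherwise.

\begin{corollary}\label{C:Carlitz}
In this Carlitz setting, $X^\psi$ is the cokernel of a matrix of coordinates, of size $s\times s$ if $\psi$ is even and $(s+1)\times s$ if $\psi$ is odd. For even $\psi$, the $\psi$--component of $\Theta_{\{\fp\}}(1)$ is a unit or a prime element of $\Lambda$.
\end{corollary}

\subsection{Applications}
The ring $\Lambda$ is a domain and $\Lambda_{(\varpi)}$ is a discrete valuation ring. The $\mu$--invariant of $X$ is the length of the torsion submodule of $X\otimes\Lambda_{(\varpi)}$. For number fields, Iwasawa's conjecture $\mu=0$ is a theorem over abelian fields \cite{FW}. The next result needs no such hypothesis, and no semisimplicity.

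\begin{theorem}[weak Leopoldt and Ferrero--Washington]\label{T:mu}
Assume that $I_v$ acts on $T$ through a group of order prime to $p$ for all $v\mid\infty$. Put $T_\infty:=\bigoplus_{v\mid\infty}T^{I_v}/(\Fr_v-1)$. Then
$$X\otimes_\Lambda\Lambda_{(\varpi)}\simeq T_\infty\otimes_\fo\Lambda_{(\varpi)}.$$
Hence $X$ has rank $r(V)$, and $\mu(X)$ is the length of the torsion submodule of $T_\infty$. In particular, let $E$ be a Drinfeld module and let $F/k$ be tame at infinity. If $E$ has rank one, then $\mu(X)=0$ for all $\fp$. In any rank, if the periods of $E$ generate tame extensions of the completions of $F$ at infinity, then $\mu(X)=0$ for all but finitely many $\fp$.
\end{theorem}

The tameness hypothesis cannot be dropped (Remark \ref{R:wild}).

We call a module {\it pseudo--null} if it is killed by two elements without a common non--unit factor. This is the usual notion, since $\Lambda$ is factorial \cite{CE}. We call a module {\it pseudo--cyclic} if it has a cyclic submodule with pseudo--null quotient.

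\begin{theorem}[Greenberg's conjectures at $\fp$]\label{T:Greenberg}
Put $X_i:=\coker(Y_i)$. The following hold over $\Lambda[1/\varpi]$ in case (2) of Theorem \ref{T:structure}, and over $\Lambda$ in case (3).
\begin{enumerate}
\item If $r_i>0$, then $X_i$ is torsion free of rank $r_i$.
\item If $r_i=0$, then $X_i$ is torsion and pseudo--cyclic.
\item $\prod_{r_i=0}\det Y_i$ is a unit times a product of pairwise non--associate prime elements.
\end{enumerate}
\end{theorem}

Parts (2) and (3) correspond to the classical pseudo--cyclicity and semisimplicity conjectures \cite{Gr}. The module $X$ behaves like the classical $p$--ramified Iwasawa module, for which torsion freeness is a form of Greenberg's pseudo--nullity conjecture (see \cite{McC}). Pseudo--nullity in the literal sense fails at $\fp$. Indeed, by Corollary \ref{C:Carlitz} an even component is pseudo--null only if it vanishes, and the examples of \cite{AT} give even components which do not. At the other primes the literal statement holds.

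\begin{theorem}[Greenberg's conjecture away from $\fp$]\label{T:away}
Let $E$ be a Drinfeld module over $\cO_k$ of positive rank, with good reduction outside $\fp$. Let $F/k$ be abelian of degree prime to $p$, and let $\psi$ be a character of $\Gal(F/k)$. Let $\fq\neq\fp$ be a prime such that $E[\fq]$ is absolutely irreducible and $r(E[\fq]\otimes\psi^{-1})<[k:Q]$. Then the $\psi$--component of $X(E/F\widetilde k)_\fq$ is pseudo--null. For the Carlitz module over $k=Q$, this applies to every even $\psi$ and every $\fq\ne\fp$.
\end{theorem}

Lastly, let $\cK/F$ be a $\Z_p$--extension, with layers $K_n$, which is ramified at all places above $\fp$. Let $S$ be its set of ramified finite places. Write $A_\fp[[\cG]]=A_\fp[[t]]$, with $1+t$ a generator of $\cG$, and put
$$\Theta:=\Theta_S(1),\qquad h_n:=\len\bigl(H(E/\cO_{K_n})\otimes A_\fp\bigr).$$
For $v\mid\fp$, let $\delta_n(v)$ be the valuation above $v$ of the different of $K_n/F$, normalized so that $\fp$ has valuation $1$. We assume that $\delta_n(v)=\delta_n+O(1)$ with $\delta_n$ independent of $v$. This holds if $F$ has one place above $\fp$, or if the tower comes from $Q$. One always has $\delta_n\gg p^n$.

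\begin{theorem}[Iwasawa's formula in ramified towers]\label{T:growth}
The following hold as $n\to\infty$.
\begin{enumerate}
\item Assume $\Theta\ne0$. Let $\lambda$ be its order of vanishing at $t=0$ and $\mu$ the valuation of the coefficient of $t^\lambda$. Then $h_n=\lambda\delta_n+O(p^n)$ and $h_n\asymp\lambda\delta_n+\mu p^n$. If $\delta_n/p^n\to\infty$, then
$$h_n=\lambda\delta_n+\mu p^n+o(p^n).$$
\item If $\Theta=0$, then $h_n\asymp p^n\delta_n$.
\end{enumerate}
\end{theorem}

In the cyclotomic $\Z_p$--extension of a number field one has $\delta_n=n+O(1)$, so $\lambda\delta_n$ is the analogue of Iwasawa's term $\lambda n$. It is absent from the unramified formula $\mu p^n+\nu$ of \cite{KO}. The condition $\delta_n/p^n\to\infty$ holds for a generic $\Z_p$--quotient of the cyclotomic tower (Remark \ref{R:generic}). When it fails, we do not determine the term of order $p^n$.

\subsection{A word on strategy and techniques}
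In \cite{FGHP} wild ramification is handled by auxiliary taming modules. We need none, because in an infinitely ramified tower the traces of local integers tend to zero. The local conditions at $\fp$ therefore disappear in the limit, and $X$ becomes a compactly supported \'etale $H^2$. The idea of relating class modules to the cohomology of torsion points is Taelman's \cite{THR}. After this identification, Theorem \ref{T:MC} follows from the Emerton--Kisin theorem on unit $L$--functions \cite{EK}, as in Witte's work on geometric main conjectures \cite{Wi}.

The new ingredient is Theorem \ref{T:generic}. We regard the Frobenius on geometric cohomology as a matrix depending on a point of $\Spec\Lambda$, and compute its derivative along an Artin--Schreier character. Strong approximation shows that these derivatives fill out every direction not excluded by the monodromy algebra or by the places where the tower is unramified.

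\section{Class modules and \'etale cohomology}

\subsection{A local description of class modules}
Let $a\in A$ generate a positive power of $\fp$. For $K/F$ finite separable and $v$ a place of $F$, put $K_v:=K\otimes_FF_v$, with ring of integers $\cO_{K,v}$. Let $S_\infty$ be the set of infinite places, and $\cO_{K,S}$ the ring of $S$--integers.

\begin{lemma}\label{L:local}
Let $S\subseteq S'$ be finite sets of finite places, with $S'$ containing those above $\fp$. Then $H_S(E/\cO_K)_\fp/a$ is the cokernel of
$$E(\cO_{K,S'})\oplus\bigoplus_{v\in S'\setminus S}E(\cO_{K,v})\longrightarrow\bigoplus_{v\in S'\cup S_\infty}E(K_v)/a,$$
compatibly with traces and Galois actions.
\end{lemma}

\begin{proof}
By strong approximation, $\cO_{K,S'}\to\bigoplus_{v\in S'}K_v/\ff\cO_{K,v}$ is onto, with kernel $\ff\cO_K$. Hence $E(K_\infty)/E(\ff\cO_K)$ is the quotient of $\bigoplus_{S'\cup S_\infty}E(K_v)$ by $E(\cO_{K,S'})$ and the groups $E(\ff\cO_{K,v})$, $v\in S'$. Now reduce modulo $a$. The image of $\exp_E$ is divisible, so it maps to zero. For $v\in S$, the subgroup $aE(K_v)$ is open because $\partial\varphi_a$ is invertible over $K_v$. It therefore contains $E(\ff\cO_{K,v})$ for small $\ff$.
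\end{proof}

\begin{lemma}\label{L:deep}
If every $v\in S$ has infinite inertia group in $\cG$, then $X_S(E/\cK)_\fp=X(E/\cK)_\fp$.
\end{lemma}

\begin{proof}
By local class field theory, infinite inertia forces the conductors of the layers above $v$ to be unbounded. At least half of the characters of a finite abelian local extension have maximal conductor. So the conductor--discriminant formula shows that the normalized valuations of the differents are unbounded as well. Given $K$ and $\ff$, there is thus a layer $K'\supseteq K$ with ${\rm Tr}_{K'/K}\cO_{K'}\subseteq\ff\cO_K$. The trace on $H(E/\cO_{K'})$ then lifts to the term of index $(K,\ff)$. These lifts define an inverse of $X_S(E/\cK)_\fp\to X(E/\cK)_\fp$.
\end{proof}

\subsection{Frobenius on geometric cohomology}\label{S:etale}
We use two standard facts on $p$--torsion sheaves in characteristic $p$ \cite[X, \S5]{SGA4}. Cohomology in degree $\geq2$ vanishes on affine Noetherian schemes. Compactly supported cohomology in degree $\geq 2$ vanishes on curves over $\overline\F_p$. We also use the following theorem \cite[Cor.~1.8]{EK}.

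\begin{theorem}[Emerton--Kisin]\label{T:EK}
Let $R$ be a finite commutative $\F_p$--algebra, $Y$ a separated $\F_p$--scheme of finite type, and $\cF$ a constructible sheaf of flat $R$--modules on $Y$. Put $\overline Y:=Y\otimes_{\F_p}\overline\F_p$ and let $\Phi$ be the geometric Frobenius. Then $L(Y,\cF,z)\cdot\det(1-z\Phi\mid R\Gamma_c(\overline Y,\cF))$ is a unit of $R[z]$.
\end{theorem}

\begin{proposition}\label{P:etale}
Let $S$ be as in Theorem \ref{T:MC}. There is a finitely generated projective $A_\fp[[\cG]]$--module $\cM$, with an automorphism $\Phi$, such that $X_S(E/\cK)_\fp\simeq\cM/(1-\Phi)\cM$. Moreover, for each quotient $R=(A/a)[\Gal(K/F)]$ of $A_\fp[[\cG]]$, the following hold.
\begin{enumerate}
\item $X_S(E/\cK)_\fp\otimes R\simeq H_S(E/\cO_K)_\fp/a$.
\item The image of $\Theta_S(z)/\det(1-z\Phi\mid\cM)$ in $R[[z]]$ is a unit of $R[z]$.
\end{enumerate}
\end{proposition}

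\begin{proof}
Over $Y:=\Spec\cO_{F,S}$ the matrix $\partial\varphi_a$ is invertible. So $\varphi_a$ is an \'etale endomorphism of $\mathbb G_a^d$, and it is surjective because the fibres of $\mathbb G_a^d$ are connected. Thus $0\to E[a]\to E\to E\to0$ is exact in the \'etale topology. Let $\pi:\Spec\cO_{K,S}\to Y$ be the projection and put $\cF_R:=\pi_*\pi^*E[a]$. Then $H^1(Y,\cF_R)=E(\cO_{K,S})/a$ and $H^1(F_v,\cF_R)=E(K_v)/a$. Since $H^2(Y,\cF_R)=0$, Lemma \ref{L:local} with $S'=S$ gives
$$H^2_c(Y,\cF_R)=H_S(E/\cO_K)_\fp/a.$$

The stalk of $\cF_R$ at $v$ is the module of $T_v/a$--valued functions on the geometric fibre of $\pi$. It is isomorphic to the projective $R$--module ${\bf e}_vR\otimes T_v$, and the geometric Frobenius acts on it by $\sigma_v\otimes\Fr_v^{-1}$. Hence $L(Y,\cF_R,z)$ is the image of $\Theta_S(z)$. The ramification indices over $Y$ are prime to $p$. So, for a transition map $R\to R'$, the trace and multiplication by $a/a'$ give an isomorphism $\cF_R\otimes_RR'\simeq\cF_{R'}$, as one checks on stalks.

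The complex $R\Gamma_c(\overline Y,\cF_R)$ is perfect and commutes with derived extension of scalars \cite[XVII, \S5.2]{SGA4}. Its $H^2$ vanishes. Its $H^0$ vanishes too, since a separated \'etale group scheme over a smooth curve has no nonzero section with finite support. Thus $\cM_R:=H^1_c(\overline Y,\cF_R)$ has finite projective dimension over the Artinian ring $R$. It is therefore projective, and $\cM_R\otimes_RR'=\cM_{R'}$. The ring $A_\fp[[\cG]]$ is a finite product of local rings, so lifting bases shows that $\cM:=\varprojlim\cM_R$ is finitely generated projective, with $\cM\otimes R=\cM_R$.

The Hochschild--Serre sequence gives $H^2_c(Y,\cF_R)=\cM_R/(1-\Phi)$. This proves the first assertion and (1). Part (2) is Theorem \ref{T:EK}.
\end{proof}

\section{The universal module}\label{S:universal}

This section and the next concern an arbitrary Galois representation with coefficients in characteristic $p$.

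\subsection{Generalities}
Let $k$ be a global function field of characteristic $p$. Let $\Sigma=\Sigma_1\sqcup\Sigma_f\sqcup\Sigma_\infty$ be a finite set of places, with $\Sigma_1$ and $\Sigma_\infty$ nonempty, and put $\Sigma_0:=\Sigma_f\cup\Sigma_\infty$. Let $k_\Sigma$ be the maximal separable extension of $k$ unramified outside $\Sigma$, and put $G:=\Gal(k_\Sigma/k)$. The action on constants gives $\deg:G\twoheadrightarrow\widehat\Z$, with kernel $G^0$. Fix $\sigma\in G$ of degree $1$.

Let $\cB=\cB_0\sqcup\cB_1$ be the profinite $G$--set of places of $k_\Sigma$ above $\Sigma_0\sqcup\Sigma_1$. For $v\in\Sigma$ fix $w_v\in\cB$ above $v$, with groups $I_v\subseteq D_v\subseteq G$ and Frobenius $\Fr_v\in D_v$. Let $\kappa:G\to\Gamma$ be the largest abelian pro--$p$ quotient which kills $I_v$ for $v\in\Sigma_f$ and $D_v$ for $v\in\Sigma_\infty$. Put $\gamma_v:=\kappa(\Fr_v)$ for $v\in\Sigma_0$.

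The coefficient ring $\fo$ is either $\F[[\varpi]]$, or $\F$ itself with $\varpi:=0$, where $\F$ is a finite field of characteristic $p$. We put $\Lambda:=\fo[[\Gamma]]$.

For a finite $\F_p[G]$--module $M$, let $\mathcal C(\cB,M)$ be the module of continuous functions, with $(gf)(w)=gf(g^{-1}w)$. As in the relative group cohomology of \cite{BE}, put
$$\cS(M):=\mathcal C(\cB,M)/M,\qquad\cH(M):=\cS(M)^{G^0},\qquad H^2_c(M):=H^1(G,\cS(M)).$$
We extend $\cH$ and $H^2_c$ to profinite modules by inverse limits.

\begin{lemma}\label{L:basic}
The following hold.
\begin{enumerate}
\item $H^2(G,-)$ vanishes on discrete $\F_p[G]$--modules.
\item $H^2_c(M)$ is the cokernel of $H^1(G,M)\to\bigoplus_{v\in\Sigma}H^1(k_v,M)$.
\item $\cH$ is exact, $\cH(M)$ is finite, and $H^2_c(M)=\cH(M)/(\sigma-1)$. Here a cocycle vanishing on $G^0$ corresponds to its value at $\sigma$. In particular $H^2_c$ is right exact.
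\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is the fundamental group of an affine curve $U$, and $H^2(G,M)$ embeds in $H^2(U,M)=0$. This gives (1), and likewise for $G^0$.

Let $L\subseteq k_\Sigma$ be finite over $k$. Since $|\Sigma|\geq2$, the ring of $\Sigma$--integers of $L$ is dense in each completion of $L$ above $\Sigma$. So every Artin--Schreier extension of such a completion comes from $k_\Sigma$. Hence the kernel of the map from the absolute Galois group of $k_v$ onto $D_v$ has no quotient of order $p$. It follows that $H^1(D_v,M)=H^1(k_v,M)$ and $H^1(I_v,M)=H^1(k_v^{\rm ur},M)$. Now (2) follows from (1) and Shapiro's lemma.

In the same way, $\cH(M)$ is an extension of the kernel of $H^1(G^0,M)\to H^1(G^0,\mathcal C(\cB,M))$ by a finite group, and $H^1(G^0,\cS(M))$ is the cokernel of this map. The map is the restriction from the geometric curve $\overline U$ to the local fields at its boundary points. Its kernel is a quotient of the finite group $H^1_c(\overline U,M)$, and its cokernel embeds in $H^2_c(\overline U,M)=0$. Since $\cS$ is exact, this gives (3), by inflation--restriction.
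\end{proof}

\subsection{A consequence of strong approximation}

\begin{lemma}\label{L:density}
Let $W$ be a finite $\F[G]$--module and $\omega:\cB_1\to W$ a continuous $G$--equivariant map whose image spans $W$. Then the map $\mathcal C(\cB_1,\F)\to\cS(W)$, sending $h$ to $h\omega$ extended by zero, is surjective on $H^1(G,-)$.
\end{lemma}

\begin{proof}
For $v\in\Sigma_1$, the stabilizer $G_v$ of $\omega(w_v)$ is open and contains $D_v$. The module $W$ is a quotient of $\bigoplus_{v\in\Sigma_1}\F[G/G_v]$, the trivial cosets mapping to the $\omega(w_v)$. By right exactness, it suffices to show that the map $H^1(D_v,\F)\to H^2_c(\F[G/G_v])$ defined by the trivial coset is onto.

Let $L$ be the fixed field of $G_v$ and $y_0$ the place of $L$ below $w_v$. Then $L_{y_0}=k_v$. Put $\wp(x)=x^p-x$. Shapiro's lemma and Artin--Schreier theory identify the target with
$$\F\otimes_{\F_p}\coker\Bigl(\cO_{L,\Sigma}\to\bigoplus_{y\mid\Sigma}L_y/\wp(L_y)\Bigr),$$
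and the source with the summand of index $y_0$. The subgroups $\wp(L_y)$ are open, and $\cO_{L,\Sigma}$ is dense in $\prod_{y\ne y_0}L_y$. So this summand surjects onto the target.
\end{proof}

\begin{corollary}\label{C:Gamma}
We have $\Gamma\simeq\Z_p^{\mathbb N}$, every $v\in\Sigma_1$ has infinite inertia group in $\Gamma$, and the map $\Hom(\Gamma,\F)\to\F^{\Sigma_f}$, $\chi\mapsto(\chi(\gamma_v))_v$, is onto.
\end{corollary}

\begin{proof}
The lemma with $W=\F$ shows that $H^1(G,\F)\to\bigoplus_{v\in\Sigma_0}H^1(k_v,\F)$ is onto. This gives the last assertion.

Let $v\in\Sigma_1$. Since $H^2_c(\F_p)$ is finite, a subgroup of finite index in the infinite group $H^1(k_v,\F_p)$ comes from characters of $G$ which are trivial at the other places of $\Sigma$. So the inertia group at $v$ is infinite, and so is $\Gamma/\Gamma^p$.

By Lemma \ref{L:basic}(1), a character $\Gamma\to\mathbb Q_p/\Z_p$ equals $p\chi$ for some character $\chi$ of $G$. By the first paragraph, we can correct $\chi$ by a character of order $p$ so that it factors through $\Gamma$. Thus the dual of $\Gamma$ is divisible. It is also countable and of infinite corank, so $\Gamma\simeq\Z_p^{\mathbb N}$.
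\end{proof}

\subsection{The universal module and its Frobenius}\label{S:P}
Let $T$ be a free $\fo$--module of finite rank with a continuous linear action $\rho$ of $G$. Let $B\subseteq\End_\fo(T)$ be the $\fo$--span of $\rho(G)$, and put $B_\Lambda:=B\otimes_\fo\Lambda$. We let $g\in G$ act on $B_\Lambda$--modules by $\rho(g)\otimes\kappa(g)^{-1}$.

Fix $w_0\in\cB_1$. We identify $\cH(M)$ with the group of continuous $f:\cB\to M$ such that
$$f(w_0)=0,\qquad f(gw)=gf(w)+f(gw_0)\quad\text{for }g\in G^0.$$
Let $P_\Lambda$ be the profinite $B_\Lambda$--module generated by the values of a continuous function $u_\Lambda$ on $\cB$, subject only to these relations. Then $\cH(M)=\Hom_{B_\Lambda}(P_\Lambda,M)$. Since $\cH$ is exact, $P_\Lambda$ is projective. Since $\cH$ is finite on each of the finitely many simple modules, $P_\Lambda$ is finitely generated.

The action of $\sigma^{-1}$ on $\cH$ is precomposition with an automorphism $\Phi_\Lambda$ of $P_\Lambda$. In other words,
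\begin{equation}\label{E:cocycle}
u_\Lambda(gw)=g\,\Phi_\Lambda^{\deg g}u_\Lambda(w)+u_\Lambda(gw_0)\qquad\text{for all }g\in G.
\end{equation}
Put $\Psi_\Lambda:=\Phi_\Lambda-1$, and let $N_\Lambda\subseteq P_\Lambda$ be the closed submodule generated by $u_\Lambda(\cB_1)$. We write $P,u,\Phi,\Psi,N$ for the same objects formed with $B$ in place of $B_\Lambda$. They are the images of the previous ones modulo the augmentation ideal of $\Lambda$.

The quotient $P_\Lambda/N_\Lambda$ represents the $G^0$--equivariant functions on $\cB_0$. The $G^0$--orbits in $\cB_0$ are those of the $\sigma^jw_v$, for $v\in\Sigma_0$ and $0\leq j<\deg v$, and the stabilizers are the inertia groups. Let $e_{v,j}$ be the class of $\Phi_\Lambda^ju_\Lambda(w_v)$. Since $\kappa(I_v)=1$, we get
\begin{equation}\label{E:boundary}
P_\Lambda/N_\Lambda=\bigoplus_{v\in\Sigma_0}P_v\otimes\Lambda,\qquad P/N=\bigoplus_{v\in\Sigma_0}P_v,\qquad P_v:=\bigoplus_{0\leq j<\deg v}\bigl(B/B(I_v-1)\bigr)e_{v,j}.
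\end{equation}
By \eqref{E:cocycle}, $\Phi_\Lambda$ sends each $e_{v,j}$ to the next one, and the last one to $\gamma_v\rho(\Fr_v)^{-1}e_{v,0}$.

Since $P$ is projective, endomorphisms of $P/N$ lift to $P$. Let $\varepsilon_v\in\End_B(P)$ lift the map which sends $e_{v,\deg v-1}$ to $\rho(\Fr_v)^{-1}e_{v,0}$ and the other generators to $0$. Let $\pi_v$ lift the projector onto $P_v$. Finally, put
$$\fn:=\Hom_B(P,N)\subseteq\End_B(P),$$
and fix an $\fo$--basis $n_1,\dots,n_e$ of $\fn$.

\begin{lemma}\label{L:trivialize}
There is an isomorphism $P\otimes\Lambda\simeq P_\Lambda$ which lifts the identity of $P$ and is compatible with \eqref{E:boundary}. Under it,
\begin{equation}\label{E:Psi}
\Psi_\Lambda=\Psi+\sum_{v\in\Sigma_f}(\gamma_v-1)\varepsilon_v+\sum_jy_jn_j,
\end{equation}
with $y_j$ in the augmentation ideal of $\Lambda$.
\end{lemma}

\begin{proof}
The map $N_\Lambda\to N$ is onto, so $P_\Lambda$ surjects onto the fibre product of $P$ and $P_\Lambda/N_\Lambda$ over $P/N$. The projective module $P\otimes\Lambda$ maps to this fibre product, and we lift that map to $P_\Lambda$. The lift is a map of finitely generated projective modules which is bijective modulo the augmentation ideal, so it is bijective. The difference $\Psi_\Lambda-\Psi-\sum(\gamma_v-1)\varepsilon_v$ has image in $N\otimes\Lambda$ and vanishes modulo the augmentation ideal.
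\end{proof}

We fix this isomorphism. For a finitely generated $B$--module $M$ we then have $\cH(M\otimes\Lambda)=\cH(M)\otimes\Lambda$, and $H^2_c(M\otimes\Lambda)$ is the cokernel of $\Psi_\Lambda$. Endomorphisms of $P$ always act on $\cH(M)=\Hom_B(P,M)$ by precomposition. We put
$$\cH_v(M):=\Hom_B(P_v,M)=(M^{I_v})^{\deg v},\qquad\cH_f:=\bigoplus_{v\in\Sigma_f}\cH_v,\qquad\cH_\infty:=\bigoplus_{v\in\Sigma_\infty}\cH_v.$$
The maps $P\to M$ which vanish on $N$ form the submodule $\cH_\partial(M):=\cH_f(M)\oplus\cH_\infty(M)$. The cokernel of $\Psi_\Lambda$ on $\cH_v(M)\otimes\Lambda$ is
\begin{equation}\label{E:unramified}
(M^{I_v}\otimes\Lambda)/(\gamma_v\Fr_v^{-1}-1)=H^1(D_v/I_v,M^{I_v}\otimes\Lambda).
\end{equation}
By Shapiro's lemma, its map to $H^2_c(M\otimes\Lambda)$ is the one given by Lemma \ref{L:basic}(2).

\section{The genericity theorem}

\subsection{The derivative of Frobenius}
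For $\chi\in\Hom(\Gamma,\F)$, consider the morphism $\Lambda\to\fo[\epsilon]/(\epsilon^2)$ given by $\gamma\mapsto1-\epsilon\chi(\gamma)$. We write $\partial_\chi y$ for the coefficient of $\epsilon$ in the image of $y$. We call finitely many elements $x_i\in\Lambda$ {\it independent} if $\chi\mapsto(\partial_\chi x_i\bmod\varpi)_i$ takes all possible values. Independent elements of the maximal ideal are coordinates (Lemma \ref{L:coordinates}).

Let $\Xi\subseteq\Hom(\Gamma,\F)$ be the subspace of characters which vanish on all $\gamma_v$. These are exactly the characters $G\to\F$ which are trivial on $D_v$ for all $v\in\Sigma_0$. For $\chi\in\Xi$ put $n_\chi:=\sum_j(\partial_\chi y_j)n_j$. The operators $\pi_v$ and $\Psi$ commute on $P/N$, so $[\pi_v,\Psi]\in\fn$.

\begin{proposition}\label{P:derivative}
We have $\fn=\{n_\chi:\chi\in\Xi\}+\sum_{v\in\Sigma_0}\F\,[\pi_v,\Psi]+\Psi\fn+\fn\Psi+\varpi\fn$.
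\end{proposition}

\begin{proof}
Put $N':=N/(\varpi N+\Psi N)$. This is a finite $B$--module on which $\Phi$ acts trivially. Since $P$ is projective, Lemma \ref{L:basic}(3) gives
\begin{equation}\label{E:tangent}
\fn/(\varpi\fn+\Psi\fn+\fn\Psi)=\cH(N')/(\sigma-1)=H^1(G,\cS(N')).
\end{equation}
Let $\beta:\cB_0\to\F$ be a continuous function which is $G$--invariant modulo constants. Then $\beta(gw)=\beta(w)+\chi(g)$ for some $\chi\in\Xi$. We extend $\beta$ by zero to $\cB_1$ and put
$$\pi_\beta:=\sum_{v\in\Sigma_0}\beta(w_v)\pi_v,\qquad n_\beta:=n_\chi+[\pi_\beta,\Psi],\qquad c(g):=u(gw_0)\in N.$$
It suffices to show that the classes of the $n_\beta$ exhaust \eqref{E:tangent}.

\smallskip
{\it Step 1. The class of $n_\beta$ is that of the cocycle}
$$z_\beta(g)(w):=\begin{cases}\beta(w)\,c(g),&w\in\cB_0,\\ \chi(g)\,(c(g)-u(w)),&w\in\cB_1.\end{cases}$$
Specialize $u_\Lambda$ and $\Phi_\Lambda$ to $\fo[\epsilon]$ by means of $\chi$. Apply $1+\epsilon\pi_\beta$ to the first and conjugate the second by it. We obtain a function $u+\epsilon u'$ and the operator $\Phi+\epsilon n_\beta$. They satisfy \eqref{E:cocycle}, with $g$ acting by $\rho(g)(1+\epsilon\chi(g))$. Write
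$$(\Phi+\epsilon n_\beta)^{\deg g}=\Phi^{\deg g}+\epsilon D(g).$$
Then $D(g)\in\fn$, $D(G^0)=0$ and $D(\sigma)=n_\beta$. Put $g\star x:=\rho(g)\Phi^{\deg g}x$. The two components of \eqref{E:cocycle} are
\begin{align*}
u(gw)&=g\star u(w)+c(g),\\
u'(gw)&=g\star u'(w)+\chi(g)\,g\star u(w)+\rho(g)D(g)u(w)+u'(gw_0).
\end{align*}
Compatibility with \eqref{E:boundary} gives $u'(\cB_1)\subseteq N$, and $u'(w_v)\equiv\beta(w_v)u(w_v)$ modulo $N$ for $v\in\Sigma_0$. The second equation then shows that $u'\equiv\beta u$ modulo $N$ on all of $\cB$. So $u'':=u'-\beta u$ takes values in $N$. Substituting, we find
$$u''(w)-g\star u''(g^{-1}w)=\rho(g)D(g)u(g^{-1}w)-z_\beta(g)(w)+u'(gw_0).$$
Project to $N'$, where $g\star x=gx$, and discard the last term, which is constant in $w$. We see that $z_\beta$ is cohomologous to $g\mapsto g\cdot(D(g)u)$. This cocycle vanishes on $G^0$, and its value at $\sigma$ is congruent to $n_\beta u$ modulo $(\sigma-1)\cH(N')$. This proves Step 1.

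\smallskip
{\it Step 2. Every class in $H^1(G,\cS(N'))$ is that of some $z_\beta$.}
The image of $c$ in $N'$ is a cocycle. Let $W:=N'\oplus\F$, with the action $g(x,s):=(gx+sc(g),s)$. The map $\omega:\cB_1\to W$, $\omega(w):=(u(w),1)$, is equivariant. Its span is $G$--stable and contains $\omega(w_0)=(0,1)$, hence all the $(u(w),0)$ with $w\in\cB_1$. These generate $N'$ under $G$, so the span is $W$. Put
$$\cW:=\mathcal C(\cB,W)/\bigl(W+\mathcal C(\cB_1,\F)\,\omega\bigr).$$
By Lemmas \ref{L:density} and \ref{L:basic}(1), we have $H^1(G,\cW)=0$.

Restricting to $\cB_0$ and taking the second component gives a sequence
$$0\to\cS(N')\to\cW\to\mathcal C(\cB_0,\F)/\F\to0.$$
It is exact in the middle: a function whose second component is constant on $\cB_0$ becomes $N'$--valued after subtracting a constant and some $h\omega$. It is exact on the left: if a constant plus $h\omega$ is $N'$--valued, then evaluation on $\cB_0\neq\emptyset$ shows that the constant lies in $N'$, and then $h=0$.

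Hence the connecting map $(\mathcal C(\cB_0,\F)/\F)^G\to H^1(G,\cS(N'))$ is onto. To compute it, lift $\beta$ to $\widetilde\beta:=(0,\beta)$. The function $g\widetilde\beta-\widetilde\beta$ vanishes on $\cB_1$ and equals $(\beta(w)c(g),0)-\chi(g)(c(g),1)$ on $\cB_0$. Adding the constant $\chi(g)(c(g),1)$ and subtracting $\chi(g)\omega$ on $\cB_1$ turns it into $z_\beta(g)$.
\end{proof}

\subsection{A normal form for Frobenius}

\begin{theorem}\label{T:generic}
There are automorphisms $\alpha,\alpha'$ of $P\otimes\Lambda$, preserving $N\otimes\Lambda$ and acting by a scalar on each $P_v\otimes\Lambda$, such that
\begin{equation}\label{E:generic}
\Psi':=\alpha\Psi_\Lambda\alpha'=\Psi+\sum_{v\in\Sigma_f}(\gamma_v-1)\varepsilon_v+\sum_{j=1}^ex_jn_j,
\end{equation}
where the $x_j$ and the $\gamma_v-1$, $v\in\Sigma_f$, taken together, are coordinates.
\end{theorem}

\begin{proof}
Let $\Xi_0\subseteq\Xi$ be the subspace on which all $\partial_\chi y_j$ vanish modulo $\varpi$. It has infinite dimension. So we can choose elements $t_v$ ($v\in\Sigma_0$) and $a_j,b_j$ ($1\leq j\leq e$), each of the form $\gamma-1$, whose derivatives take all possible values as $\chi$ runs over $\Xi_0$. Put
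$$\alpha:=\Bigl(1+\sum a_jn_j\Bigr)\Bigl(1+\sum t_v\pi_v\Bigr),\qquad\alpha':=\Bigl(1+\sum t_v\pi_v\Bigr)^{-1}\Bigl(1+\sum b_jn_j\Bigr).$$
Then $\Psi'$ agrees with $\Psi_\Lambda$ on $(P/N)\otimes\Lambda$, and also modulo the augmentation ideal. So it has the form \eqref{E:generic}, with the $x_j$ in the augmentation ideal. For $\chi\in\Xi$ we have
$$\sum(\partial_\chi x_j)n_j=n_\chi+\sum(\partial_\chi t_v)[\pi_v,\Psi]+\sum(\partial_\chi a_j)n_j\Psi+\sum(\partial_\chi b_j)\Psi n_j.$$
This defines an $\F$--linear map $\Xi\to\fn/\varpi\fn$. The image of $\Xi_0$ is the image of $\sum\F[\pi_v,\Psi]+\fn\Psi+\Psi\fn$. By Proposition \ref{P:derivative}, the map is therefore onto. Together with Corollary \ref{C:Gamma}, this shows that the $x_j$ and the $\gamma_v-1$ are independent.
\end{proof}

\begin{corollary}\label{C:columns}
Let $M_i\subseteq M_i'$ be finitely many $B$--modules, free of finite rank over $\fo$, and let $f_i\in\cH(M_i')$ satisfy $f_i(N)\subseteq M_i$. Consider the components of the vectors $\sum_jx_j\,f_i\circ n_j\in\cH(M_i)\otimes\Lambda$ in $\fo$--bases of the $\cH(M_i)$. If $(f_i):N\to\bigoplus M_i$ is onto, these linear forms in the $x_j$ are linearly independent modulo $\varpi$. If $\varpi\neq0$ and the map is onto after inverting $\varpi$, they are linearly independent over $\fo[1/\varpi]$.
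\end{corollary}

\begin{proof}
Since $P$ is projective, $\fn=\cH(N)\to\bigoplus\cH(M_i)$ is onto, respectively onto after inverting $\varpi$.
\end{proof}

\begin{remark}\label{R:Schur}
Suppose that we work over a field and that the $M_i$ are absolutely irreducible, any two being equal or non--isomorphic. By Schur's lemma, $N\to\bigoplus M_i$ is onto as soon as the restrictions $f_i|_N$ with a given target are linearly independent.
\end{remark}

\section{The main theorems}

\subsection{The equivariant main conjecture}

\begin{proof}[Proof of Theorem \ref{T:MC}]
By Proposition \ref{P:etale}(2), the image of $\Theta_S(z)$ in each $R[[z]]$ is a polynomial. Its value at $1$ is a unit multiple of $\det(1-\Phi\mid\cM_R)$, and these units are compatible as $R$ varies. Hence $\Theta_S(1)$ exists and is a unit multiple of $\det(1-\Phi\mid\cM)$. Extend $1-\Phi$ by the identity on a complement of $\cM$ in a free module. This gives a square presentation of $X_S(E/\cK)_\fp$ with the same determinant. The last assertion is Lemma \ref{L:deep}.
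\end{proof}

\subsection{The structure theorem}\label{S:Main-structure}
We apply Sections 3--4 to the data of \S\ref{S:intro-main}. Let $\Sigma_1$ and $\Sigma_\infty$ be the sets of places of $k$ above $\fp$ and $\infty$. Choose $\Sigma_f$ so large that $F/k$ is unramified and $E[\fp]$ is finite outside $\Sigma$. Then all $E[\fp^m]$ are finite \'etale outside $\Sigma$, since the orders of their fibres are constant. The group $\Gamma$ of Section 3 is $\Gal(\widetilde k/k)$.

Let $L=F\otimes_kK$ be a layer of the tower. As in \S\ref{S:etale}, the groups $E(\cO_{L,\Sigma})/a$ and $E(L_v)/a$, tensored with $\fo$, are the global and local $H^1$ of $(T/a)\otimes\F_p[\Gal(K/k)]$, with $G$ acting on the second factor through $\kappa^{-1}$. So Lemmas \ref{L:local}, \ref{L:deep}, \ref{L:basic}(2) and Corollary \ref{C:Gamma} give
\begin{equation}\label{E:X-cokernel}
X=\coker\Bigl(\bigoplus_{v\in\Sigma_f}\varprojlim_{L,a}\,E(\cO_{L,v})/a\otimes\fo\longrightarrow H^2_c(T\otimes\Lambda)\Bigr).
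\end{equation}

For $v\in\Sigma_f$, let $T(v)\subseteq T^{I_v}$ be the Tate module of $E(\cO_F\otimes_{\cO_k}\cO_v^{\rm ur})$, tensored with $\fo$. The extension $K/k$ is unramified at $v$, and $\varphi_a$ is \'etale over $\cO_v$. So the term of index $v$ in \eqref{E:X-cokernel} is $H^1(D_v/I_v,T(v)\otimes\Lambda)$. Put $\cH_{\rm loc}:=\bigoplus_{v\in\Sigma_f}T(v)^{\deg v}\subseteq\cH_f(T)$. The automorphisms $\alpha,\alpha'$ preserve $\cH_{\rm loc}\otimes\Lambda$. Using \eqref{E:unramified}, we obtain
\begin{equation}\label{E:X-presentation}
X\simeq\coker\bigl(\Psi':\cH(T)\otimes\Lambda\to(\cH(T)/\cH_{\rm loc})\otimes\Lambda\bigr).
\end{equation}

We define $X^\pr$ by replacing $T(v)$ with $T^{I_v}$, that is, $\cH_{\rm loc}$ with $\cH_f(T)$. The kernel of $X\to X^\pr$ is a quotient of the sum of the modules \eqref{E:unramified} over $\Sigma_f$. It is therefore killed by $\prod_{v\in\Sigma_f}\det(1-\gamma_v\Fr_v^{-1}\mid T^{I_v})$. If $E$ has good reduction outside $\fp$, its $\fp$--power torsion points are integral at these places. In that case $T(v)=T^{I_v}$ and $X^\pr=X$.

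\begin{proof}[Proof of Theorem \ref{T:structure}]
(1) Combine \eqref{E:generic} and \eqref{E:X-presentation}.

(2) The module $X^\pr[1/\varpi]$ is the sum, with multiplicities $m_i$, of the cokernels of $\Psi'$ on $(\cH(V_i)/\cH_f(V_i))\otimes\Lambda$. Write $\cH(V_i)=\cH_\partial(V_i)\oplus Z_i$. On $\cH_\infty(V_i)$, the operator $\Psi'$ acts by the constant map $\Psi$, whose cokernel $Z_i'$ has dimension $r_i$ by \eqref{E:unramified}. Thus the $i$--th cokernel is that of the map
$$Y_i:Z_i\otimes\Lambda\to(Z_i\oplus Z_i')\otimes\Lambda$$
induced by $\Psi'$. The elements of a basis of $Z_i$ have linearly independent restrictions to $N$. By Remark \ref{R:Schur} and Corollary \ref{C:columns}, the entries of the $Y_i$ have linearly independent linear parts.

(3) The hypothesis on inertia gives $\cH_\partial(T_i/\varpi)=\cH_\partial(T_i)/\varpi$. We also have $\cH(T_i/\varpi)=\cH(T_i)/\varpi$. So $\cH_\partial(T_i)$ has a complement $Z_i$ in $\cH(T_i)$, and the elements of a basis of $Z_i$ have restrictions to $N$ which are linearly independent modulo $\varpi$. The hypothesis on $D_v$ shows that $Z_i'$ is free of rank $r_i$. By Remark \ref{R:Schur}, Nakayama's lemma and Corollary \ref{C:columns}, the entries of the $Y_i$ are independent. Lemma \ref{L:pivot} then replaces the $Y_i$ by matrices of coordinates.
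\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Carlitz}]
Here $T=\bigoplus_\psi T_\fp C\otimes\psi^{-1}$, and the summands have distinct reductions. The module $T_\fp C$ is unramified outside $\fp$ and $\infty$, and $D_\infty$ acts on it as on $(-\theta)^{1/(q-1)}$. So part (3) applies, with $r_\psi=1$ for odd $\psi$ and $r_\psi=0$ for even $\psi$. The last assertion follows from Theorem \ref{T:MC} for $F\widetilde k/Q$ and Lemma \ref{L:matrices}(3).
\end{proof}

\subsection{The rank and the $\mu$--invariant}

\begin{proof}[Proof of Theorem \ref{T:mu}]
Let $\F'$ be a finite extension of $\fo/\varpi$ over which all composition factors of $T/\varpi$ are absolutely irreducible. For a subquotient $M$ of $\F'\otimes T/\varpi$, let $\Delta(M)\in\F'[[\Gamma]]$ be the determinant of $\Psi_\Lambda$ on $(\cH(M)/\cH_\infty(M))\otimes\F'[[\Gamma]]$. By tameness, $\cH_\infty$ is exact on these subquotients. So $\Delta$ is multiplicative in exact sequences.

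Let $M$ be absolutely irreducible, and compute $\Delta(M)$, up to a unit, with $\Psi'$. The block of $\cH_f(M)$ has determinant $\pm\prod_v\det(1-\gamma_v\Fr_v^{-1}\mid M^{I_v})$. This is nonzero, because the $\gamma_v-1$ are coordinates. The block of $\cH(M)/\cH_\partial(M)$ has independent entries, by Corollary \ref{C:columns} applied to $M$ over $\F'$. So its determinant is nonzero, by Lemmas \ref{L:pivot} and \ref{L:matrices}. Hence $\Delta(\F'\otimes T/\varpi)\ne0$.

By tameness again, $\cH(T)/\cH_\infty(T)$ is free, with reduction $\cH(T/\varpi)/\cH_\infty(T/\varpi)$. So $\Psi_\Lambda$ is bijective on its tensor product with $\Lambda_{(\varpi)}$. It is also bijective on $\cH_f(T)\otimes\Lambda_{(\varpi)}$. By the snake lemma, $X\otimes\Lambda_{(\varpi)}$ is the cokernel of $\Psi$ on $\cH_\infty(T)\otimes\Lambda_{(\varpi)}$, which is $T_\infty\otimes\Lambda_{(\varpi)}$.

Let $E$ be a Drinfeld module, with period lattice $\Omega_y$ at an infinite place $y$ of $F$. Then $T_\fp E\simeq\Omega_y\otimes A_\fp$ as $D_y$--modules. Hence $T_\infty=\fo\otimes_A\bigoplus_y\Omega_y^{I_y}/(\Fr_y-1)$, which is torsion free for almost all $\fp$. In rank one, $D_y$ acts through $A^\times=\F_q^\times$. So the action is tame and $T_\infty$ is torsion free for all $\fp$.
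\end{proof}

\begin{remark}\label{R:wild}
Let $q$ be odd, $k=\F_q(\theta)$, $E=C$, and $F=k(y)$ with $y^q+\theta y=\theta^2$. Then $F/k$ is totally ramified of degree $q$ at infinity, so $r(V)=0$. The conjugates of $y$ form an affine line under $C[\theta]$. The functions on this line, modulo constants, contain the dual of $C[\theta]$. Hence $T$ has a torsion free quotient $T'$ with $(T')^{D_\infty}\neq0$. The operator $\Psi_\Lambda$ has a nonzero kernel on $\cH(T')\otimes\Lambda$. So $H^2_c(T'\otimes\Lambda)$ has positive rank, and by right exactness so does $X$.
\end{remark}

\subsection{Greenberg's conjectures}

\begin{proof}[Proof of Theorem \ref{T:Greenberg}]
Apply Lemma \ref{L:matrices} to the matrices of Theorem \ref{T:structure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:away}]
We keep the tower, but take $\fo=A_\fq[\psi]$ and $T=T_\fq E\otimes\psi^{-1}$, and we include the places above $\fq$ in $\Sigma_f$. The derivation of \eqref{E:X-cokernel} is unchanged, with $a$ generating a power of $\fq$. It describes the $\psi$--component $X^\psi$ in question. Put
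$$M:=T/\varpi,\qquad\Lambda':=\Lambda/(\varpi,\ \gamma_v-1:v\in\Sigma_f).$$
Thus $\Lambda'$ is the Iwasawa algebra over $\F$ of the largest subtower in which $\Sigma_0$ splits completely. Fitting ideals commute with base change, and $\Lambda\to\Lambda'$ is a local surjection. So it suffices to find two elements of $\Fitt^0(X^\psi\otimes\Lambda')$ without a common non--unit factor.

For $v\in\Sigma_f$, let $\cL_v\subseteq H^1(k_v,M)$ be the image of $(E(\cO_{F,v})\otimes_A\F)^\psi$. Traces on integers are onto in unramified local extensions. Hence $X^\psi\otimes\Lambda'$ is the quotient of $H^2_c(M\otimes\Lambda')$ by the images of the $\cL_v\otimes\Lambda'$.

Let $U_v$ be the $\psi$--component of the $\fq$--adic completion of $E(\cO_{F,v})$. By good reduction, $E(F_v)/E(\cO_{F,v})$ is torsion free. So $\cL_v=U_v/\varpi$ and $M^{D_v}=U_v[\varpi]$. By the formal logarithm and the normal basis theorem, $U_v$ has rank $[k_v:Q_\fq]$ if $v\mid\fq$. Otherwise it is finite. With $m:=\sum_v\dim\cL_v$, we get
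\begin{equation}\label{E:count}
m-\sum_{v\in\Sigma_0}\dim M^{D_v}=[k:Q]-r(M)\geq1.
\end{equation}

Choose a basis $\ell_1,\dots,\ell_m$ of $\bigoplus\cL_v$, with $\ell_j\in\cL_{v_j}$. Since $\cO_F$ is dense in $\cO_{F,v_j}$, each $\ell_j$ is the restriction of a class in $H^1(G,M)$. These classes define an extension
$$0\to M\to M'\to\F^m\to0.$$
We apply Theorem \ref{T:generic} to $M'$, with coefficient ring $\F$. Let $b_j\in\cH_{v_j}(\F^m)$ be the $j$--th basis vector times the characteristic function of the places above $v_j$. It is killed by $\Psi$. Let $\cH^+\subseteq\cH(M')$ be the preimage of the span of the $b_j$. The connecting map of the extension sends $b_j\otimes1$ to the image of $\ell_j\otimes1$, by its compatibility with the local connecting map at $v_j$. Since $\alpha$ preserves $\cH^+\otimes\Lambda'$, we obtain
$$X^\psi\otimes\Lambda'\simeq\coker\bigl(\Psi':\cH^+\otimes\Lambda'\to\cH(M)\otimes\Lambda'\bigr).$$

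On $\cH^+_\partial:=\cH^+\cap\cH_\partial(M')$ this map is the constant map $\Psi$. Its kernel there consists of the elements of $\bigoplus_{v\in\Sigma_0}(M')^{D_v}$ which lie over the span of the $b_j$. Since the $\ell_j$ are linearly independent, this kernel is $\bigoplus_{v\in\Sigma_0}M^{D_v}$. Let $Z$ be a complement of $\cH^+_\partial$ in $\cH^+$. Then $X^\psi\otimes\Lambda'$ is the cokernel of
$$Z\otimes\Lambda'\to\bigl(\cH(M)/\Psi\cH^+_\partial\bigr)\otimes\Lambda'.$$
The number of columns of this matrix exceeds the number of rows by the quantity \eqref{E:count}. Every $f\in\cH^+$ maps $N$ into $M$, and the elements of a basis of $Z$ have linearly independent restrictions to $N$. By Corollary \ref{C:columns} and Remark \ref{R:Schur}, the entries of the matrix are independent in $\Lambda'$. Lemmas \ref{L:pivot} and \ref{L:matrices}(1), applied to the transpose, give the two required elements.
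\end{proof}

\subsection{Iwasawa's formula}

\begin{proof}[Proof of Theorem \ref{T:growth}]
In this proof $X:=X(E/\cK)_\fp$ and $X_n:=X/t^{p^n}X$. By Theorem \ref{T:MC}, the module $X$ is the cokernel of a square matrix of determinant $\Theta$. By Proposition \ref{P:etale}(1), we have $X_n=H_S(E/\cO_{K_n})_\fp$. By Lemma \ref{L:local}, $H(E/\cO_{K_n})\otimes A_\fp$ is the quotient of $X_n$ by the image of $\bigoplus_{v\in S}E(\cO_{K_n,v})$.

A place $v\in S$ prime to $\fp$ contributes a submodule of bounded length. Indeed, $\varphi_a$ is bijective on the points of the maximal ideals above $v$, and the residue fields above $v$ are bounded in size and number. Let $J_n\subseteq X_n$ be the contribution of the places above $\fp$. It has finite index, and
$$h_n=\len(X_n/J_n)+O(1).$$

Replacing $a$ by a $p$--power of itself, we may assume $\partial\varphi_a=a$. Let $R=\cO_{K_n,v}$, with $v\mid\fp$, and let $j\geq2$. On $(a^jR)^d$ we have $\varphi_a(x)\equiv ax$ modulo $a^{j+2}$. By successive approximation,
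\begin{equation}\label{E:formal}
E(a^{j+2}R)=a^j\cdot E(a^2R)\qquad\text{for all }j\geq0.
\end{equation}
The trace of a ring of local integers is an ideal whose valuation differs by at most $1$ from that of the different. So \eqref{E:formal} and Lemma \ref{L:ramification} give the following, for some $c>0$ and all large $n$.
\begin{enumerate}
\item[(a)] For $m$ fixed and large, the image of $J_n$ in $X_m$ lies between $\fp^{\delta_n+O(1)}J_m$ and $\fp^{\delta_n-O(1)}J_m$.
\item[(b)] The image of $J_n$ in $X_{n-1}$ lies in $\fp^{\lfloor c\delta_n\rfloor}X_{n-1}$.
\item[(c)] If $\delta_n/p^n\to\infty$ and $j\geq1$ is fixed, then $t^{p^{n-j}}J_n\subseteq\fp^{b_n}J_n$, with $b_n/p^n\to\infty$.
\end{enumerate}

(1) Write $\Theta=t^\lambda\Theta^*$. The module $X$ has projective dimension at most $1$, so it has no nonzero finite submodule. The submodule $X':=t^\lambda X$ is killed by $\Theta^*$ and has characteristic ideal $(\Theta^*)$. Its $t$--torsion is finite, hence zero. Therefore $\len(X'/t^iX')=\mu i$ for all $i$.

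Let $X''$ be the quotient of $X/X'$ by its $A_\fp$--torsion. It is free of rank $\lambda$ over $A_\fp$. For $p^n\geq\lambda$, put $Z_n:=\ker(X_n\to X'')$. This module contains $t^\lambda X_n=X'/t^{p^n-\lambda}X'$ with bounded index. So $\len Z_n=\mu p^n+O(1)$, and $\len(Z_n/t^iZ_n)\leq\mu i+O(1)$. By (a), the quotient of $X''$ by the image of $J_n$ has length $\lambda\delta_n+O(1)$. Hence
\begin{equation}\label{E:length}
h_n=\lambda\delta_n+\mu p^n-\len(J_n\cap Z_n)+O(1).
\end{equation}
This gives $\lambda\delta_n+O(1)\leq h_n\leq\lambda\delta_n+\mu p^n+O(1)$.

If $\lambda=\mu=0$, then $X=0$ and $h_n=0$. Otherwise $X$ is infinite. By (b), $X_n/J_n$ then surjects onto $X/(\fp,t)^{i}X$ for some $i\gg p^n$, and this module has length at least $i$. So $h_n\gg p^n$, and $h_n\asymp\lambda\delta_n+\mu p^n$.

Now assume $\delta_n/p^n\to\infty$ and fix $j$. By (c), for large $n$ we have
$$t^{\lambda+p^{n-j}}J_n\subseteq\fp^{b_n}Z_n=0.$$
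The kernel and cokernel of an endomorphism of $Z_n$ have the same length. So $\len(J_n\cap Z_n)\leq\mu p^{n-j}+O(1)$. Since $j$ is arbitrary, \eqref{E:length} gives the asymptotic formula.

(2) The module $H_n:=X_n/J_n$ is killed by $t^{p^n}$, so $\len H_n\leq p^n\len(H_n/tH_n)$. By (a), the last length is $O(\delta_n)$. For the lower bound, note that $X$ has positive rank. It therefore surjects onto a nonzero ideal of $A_\fp[[t]]$. After dividing by a greatest common divisor, we may assume that this ideal has finite colength. Then (b) gives $\len H_n\geq p^{n-1}\lfloor c\delta_n\rfloor-O(1)$.
\end{proof}

\section{Appendix}

\subsection{Power series in infinitely many variables}
Let $\fo$ be as in Section \ref{S:universal} and let $\Gamma\simeq\Z_p^{\mathbb N}$. Then $\Lambda=\fo[[\Gamma]]$ is isomorphic to $\fo[[t_1,t_2,\dots]]:=\varprojlim_n\fo[[t_1,\dots,t_n]]$. The rings $\Lambda$ and $\Lambda/\varpi$ are inverse limits of domains, hence domains. If $\varpi\ne0$, then $\bigcap\varpi^n\Lambda=0$, so $\Lambda_{(\varpi)}$ is a discrete valuation ring.

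\begin{lemma}\label{L:coordinates}
Independent elements $x_1,\dots,x_e$ of the maximal ideal are coordinates. The ring $\Lambda$ is flat over $\Lambda_e:=\fo[[x_1,\dots,x_e]]$. Prime elements of $\Lambda_e$ remain prime in $\Lambda$, and finitely generated torsion free $\Lambda_e$--modules remain torsion free over $\Lambda$.
\end{lemma}

\begin{proof}
After renumbering the $t_j$, the matrix $(\partial x_i/\partial t_j)_{i,j\leq e}$ is invertible. Substituting $x_i$ for $t_i$, for $i\leq e$, then gives compatible automorphisms of the quotients $\fo[[t_1,\dots,t_n]]$, $n\geq e$. So it gives an automorphism of $\Lambda$.

As a $\Lambda_e$--module, $\Lambda$ is a product of copies of the Noetherian ring $\Lambda_e$. Hence it is flat, and $\Lambda/f\Lambda=(\Lambda_e/f)[[x_{e+1},\dots]]$ is a domain for $f$ prime. A finitely generated torsion free module embeds in a free module, and flatness preserves this embedding.
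\end{proof}

\subsection{Generic matrices}

\begin{lemma}\label{L:pivot}
Let $Y_i$ be finitely many matrices whose entries, taken together, are independent in $\Lambda$. Then each $Y_i$ is equivalent to the block sum of an identity matrix and a matrix $Y_i'$, such that the entries of the $Y_i'$, taken together, are coordinates.
\end{lemma}

\begin{proof}
Suppose that one of the matrices has a unit entry, say $y_{11}$. Row and column operations replace it by the block sum of $1$ and $(y_{ab}-y_{a1}y_{11}^{-1}y_{1b})_{a,b>1}$. The derivative of a new entry is that of $y_{ab}$, plus a combination of those of the discarded entries. So the remaining entries are still independent. Repeat until no entry is a unit, and apply Lemma \ref{L:coordinates}.
\end{proof}

\begin{lemma}\label{L:matrices}
Let $Y_i$ be finitely many matrices of sizes $(s_i+r_i)\times s_i$ over a ring $R$. Assume either that $R=\Lambda$ and the entries are coordinates, or that $R=\Lambda[1/\varpi]$ and the entries are affine linear forms in coordinates with linearly independent linear parts.
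\begin{enumerate}
\item If $r_i>0$, then $\coker Y_i$ is torsion free of rank $r_i$, and the ideal of maximal minors of $Y_i$ contains two elements without a common non--unit factor.
\item The product of the $\det Y_i$ with $r_i=0$ is a unit times a product of pairwise non--associate primes. For these $i$, $\coker Y_i$ is torsion and pseudo--cyclic.
\item If $R=\Lambda$, $r_i=0$ and $s_i>0$, then $\det Y_i$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:coordinates}, we may work over $R_0:=\Lambda_e$, respectively $\Lambda_e[1/\varpi]$, which is a regular factorial ring. Let $R_1\subseteq R_0$ be the polynomial ring over $\fo$, respectively $\fo[1/\varpi]$, generated by the entries. The map $R_1\to R_0$ is flat with geometrically regular fibres, because it is obtained by adjoining variables, localizing, and completing an excellent ring.

Over $R_1$, the ideal of maximal minors of $Y_i$ has height $r_i+1$ if $s_i>0$ \cite{BV}. The determinants of the nonempty square $Y_i$ are distinct primes of $R_1$. So, over $R_0$, these ideals have height at least $r_i+1$ or are the unit ideal, and the product of the determinants is squarefree.

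(1) The map $Y_i$ is injective, so its cokernel has projective dimension at most $1$. The associated primes of the cokernel therefore have height at most $1$. At such primes it is free, so it is torsion free. The second assertion follows from the height bound.

(2) The module $\coker Y_i$ has length $1$ at each of the finitely many prime divisors of $\det Y_i$. By the Chinese remainder theorem, applied after localizing at this finite set of primes, one element generates all these localizations. The quotient by this element is supported in codimension at least $2$.

(3) The graded ring of $\Lambda_e/(\det Y_i)$ for the ideal $(x_1,\dots,x_e)$ is $\fo[x_1,\dots,x_e]/(\det Y_i)$, which is a domain.
\end{proof}

\subsection{Ramification in $\Z_p$--extensions}
We use the notations of Theorem \ref{T:growth} and the ramification theory of \cite[Ch.~IV, XV]{Se}. Fix $v\mid\fp$ and put $d_i:=\delta_{i+1}(v)-\delta_i(v)$.

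\begin{lemma}\label{L:ramification}
For large $i$ we have $d_i\asymp\delta_{i+1}(v)\gg p^i$. Moreover, for large $i$ and all $n>i$, every element of $t^{p^i}\cO_{K_n,v}$ has valuation at least $d_ip^{i-n}$.
\end{lemma}

\begin{proof}
Choose $m$ such that $\cK/K_m$ is totally ramified above $v$. For $i\geq m$, let $l_i$ be the ramification break of $K_{i+1}/K_i$, and let $e_i$ be the ramification index of $K_i/Q$. The integer $l_i$ is also the lower ramification number of $(1+t)^{p^i}=1+t^{p^i}$ on $K_n$, for every $n>i$. So the elements of $t^{p^i}\cO_{K_n,v}$ have valuation at least $(l_i+1)/e_n$. Since $d_i=(p-1)(l_i+1)/e_{i+1}$, this proves the second assertion.

The $p$--th power map sends local units of level $j$ to units of level $pj$. By class field theory, each upper break is therefore at least $p$ times the previous one. For $\cK/K_m$ this gives $l_i\gg p^{2i}$, so $d_i\gg p^i$. For $K_{i+2}/K_i$, whose upper breaks are $l_i$ and $l_i+(l_{i+1}-l_i)/p$, it gives $l_{i+1}\geq(p^2-p+1)l_i$. Hence $l_i/e_{i+1}$ is multiplied by at least $3/2$ at each step. Summing gives $\delta_{i+1}(v)\asymp d_i$.
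\end{proof}

\begin{remark}\label{R:generic}
Let $k=Q$. For $\chi\in\Hom(\Gamma,\Z_p)$, let $u_n(\chi)$ be the largest upper break at $\fp$ of $\chi\bmod p^n$. The sequence $u_n(\chi)/p^n$ is nondecreasing, and $u_n(\chi)\asymp\delta_n$ for $\chi$ surjective. For each $c$, the characters with $u_n(\chi)\leq cp^n$ for all $n$ form a closed subgroup for the $p$--adic topology. This subgroup is not open, because the characters of $\Gamma$ of order $p$ have unbounded conductors. So $\delta_n/p^n\to\infty$ for all $\chi$ outside a meagre set.
\end{remark}

\end{document}
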